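\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\newtheorem{saynum}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\XR}{X_{\mathbb R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}

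\begin{document}

\title[Limits of abelian varieties]
{On limits of abelian varieties and the theorem of the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Alexeev and Nakamura on the
  canonical limit of a principally polarized abelian variety with a
  theta divisor. The limit is obtained by one normalization in place
  of Mumford's construction, and its structure by a count of
  eigenspaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be an abelian variety of dimension $g\ge1$ and $\Theta_\eta$
an effective divisor inducing a principal polarization. We let this
pair degenerate in one of two ways:
\begin{enumerate}
\item it is defined over the fraction field of a complete discrete
  valuation ring, of any characteristic; or
\item it moves in a projective family over a punctured disk.
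\end{enumerate}
Alexeev and Nakamura \cite{AN} proved that after a finite base change
the pair has a canonical flat projective extension $(P,\Theta)$, with
$\Theta$ an ample relative Cartier divisor, which commutes with all
further finite base changes. The central fiber $P_0$ is geometrically
reduced and Gorenstein, has trivial dualizing sheaf, and is stratified
by semiabelian varieties according to a Delaunay decomposition. For
$d\ge0$ the numbers $h^i(P_0,\cO(d\Theta_0))$ are those of the generic
fiber, and $d\Theta_0$ is very ample for $d\ge2g+1$. We give a new
proof of this theorem (Theorems \ref{thm:model}, \ref{thm:reduced},
\ref{thm:cells} and Sections \ref{sec:further}, \ref{sec:additions}).
It also lowers the last bound to $g+2$.

The proofs known to us in arbitrary characteristic start from the
uniformization theory of Mumford, Raynaud and Faltings--Chai
\cite{Mum72,FC,BL}. One extracts degeneration data from $A$, builds a
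toric scheme of infinite type, divides its formal completion by the
periods, algebraizes, and identifies the generic fiber of the result
with $A$. This is the method of \cite{AN} and of the later treatments
\cite{Nak,Ale,Ols,dJS,MN}; the complex version is surveyed in
\cite{EGS}. In residue characteristic zero one can instead produce
models by the minimal model program \cite{Fuj,Kol}.

We work from the start with projective schemes whose generic fiber is
$A$, and the only deep result we need is the existence of a
semiabelian model $G$. There are three steps.
\begin{enumerate}
\item By the theorem of the square, three general translates of
  $\Theta_\eta$ with sum zero form a divisor in $|3\Theta_\eta|$. Its
  equation singles out a projective space over the valuation ring, and
  $P$ is the normalization of this space in $A$. A single formula for
  the divisor of that equation shows that $G$ acts on $P$, that
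  $\Theta$ is Cartier, and that the pair is unique.
\item A translation of large prime order cannot act trivially on a
  component of $P_0$. With Zariski's main theorem this makes $P_0$
  reduced after a base change.
\item The $d$-torsion of the torus of $G_0$ acts freely on $A$, so its
  eigenspaces in $H^0(P_0,\cO(d\Theta_0))$, $d\gg0$, have equal
  dimensions. This forces the Newton polytopes of $\Theta_0$ on the
  orbits to form a tiling. The tiling gives a resolution of
  $\cO_{P_0}$, from which we read off both depth and cohomology.
\end{enumerate}
Uniformization appears only in \S\ref{sec:delaunay}, where we check
that our tiling is the Delaunay decomposition of the form used in
\cite{AN}. That form is defined through uniformization, and nothing
else depends on the comparison. We do not rederive two by-products of
the construction in \cite{AN}: the toric charts on the infinite cover,
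and the parametrization of central fibers by degeneration data.

Several ideas are borrowed. The requirement that $\Theta$ contain no
orbit is Alexeev's \cite{Ale}. Obtaining projective embeddings from
translates of a divisor goes back to Weil; for group schemes see
\cite{Ray} and \cite[VI]{MB}. Koll\'ar \cite{Kol} studies minimal
models through the action of $G$ and finds the N\'eron model inside
them, which is close to step (2). Normal orbit closures are known to
be toric bundles \cite{Ale,Bri}; we include a proof in the case we
need. That multiplicity one produces a polyhedral subdivision is
familiar from \cite[Ch.~10]{Stu} and \cite{Ale}, and Mumford's theta
groups act on degenerate fibers in \cite{Nak}. Finally, the resolution
is Ishida's complex, and its use for computing cohomology is taken
from \cite{AN}. Here its exactness comes out of the same computation.

\section{Lattice polytopes and toric bundles}
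\label{sec:toric}

\begin{defn}
  Let $X$ be a lattice. We write $\sigma^\circ$ for the relative
  interior of a polytope $\sigma\subset\XR$. A \emph{periodic
  decomposition} is a locally finite $X$-invariant set of lattice
  polytopes, called cells, which is closed under taking faces and such
  that the sets $\sigma^\circ$ partition $\XR$.

  An example is the \emph{Delaunay decomposition} $\Del_b$ of a
  positive definite form $b$. Its cells are the convex hulls of the
  sets on which the functions $\frac12b(x,x)+l(x)$ on $X$ attain their
  minimum, where $l$ runs over the real linear forms.
\end{defn}

\begin{saynum}
  Over an algebraically closed field, a lattice polytope $\sigma$
  defines a polarized toric variety $(V_\sigma,\cO(1))$. We use the
  following facts \cite[Ch.~1--3]{Oda}. The variety $V_\sigma$ is
  normal and Cohen--Macaulay of dimension $\dim\sigma$. Its orbit
  closures are the $V_\tau$ for the faces $\tau$ of $\sigma$. For
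  $d\ge0$ the sheaf $\cO(d)$ has no higher cohomology, and its
  sections have a basis of monomials indexed by $d\sigma\cap X$. The
  monomial $z$ is nonzero on $V_\tau$ exactly when $z\in d\tau$.
\end{saynum}

\begin{saynum}\label{say:bundles}
  Let $J$ be a semiabelian variety with torus $T_J$, character lattice
  $X_J$ and abelian quotient $\rho\colon J\to B_J$. Then
  $\rho_*\cO_J=\bigoplus_{z\in X_J}N_z$ with $N_z\in\Pic^0B_J$. Since
  $\rho$ is a torsor under a split torus over a smooth base, every
  line bundle on $J$ has the form $\rho^*M$. A section $s$ of
  $\rho^*M^d$ is a finite sum of components
  $s_z\in H^0(B_J,M^d\otimes N_z)$ of weight $z$. Its \emph{Newton
  polytope} is the convex hull of $\{z: s_z\ne0\}$.

  For a lattice polytope $\sigma\subset X_{J,\bR}$ put
  \[
    W=W(M,\sigma)=\Proj_{B_J}\bigoplus_{d\ge0}\
    \bigoplus_{z\in d\sigma\cap X_J}M^d\otimes N_z
    =J\times^{T_J}V_\sigma .
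  \]
  This is a locally trivial bundle over $B_J$ with fiber $V_\sigma$,
  so it is normal and Cohen--Macaulay. There is a dominant equivariant
  map $J\to W$, and the closures of the $J$-orbits are the
  $W(M,\tau)$. The sheaf $\cO_W(1)$ is $T_J$-linearized, and
  \begin{equation}\label{eq:bundle}
    H^i(W,\cO(d))=\bigoplus_{z\in d\sigma\cap X_J}
    H^i(B_J,M^d\otimes N_z)\qquad(d\ge0).
  \end{equation}
  If $M$ is ample then so is $\cO_W(1)$, because
  $\cO_W(d)\otimes M^{-1}$ is relatively ample and globally generated
  for large $d$.
\end{saynum}

\section{Semiabelian reduction}
\label{sec:known}

We now list what is needed about abelian varieties and group schemes.

\begin{notation}
  $R$ is an excellent henselian discrete valuation ring with fraction
  field $K$, residue field $k$ and uniformizer $\pi$. Complete rings
  and the ring $\bC\{t\}$ of convergent series are examples. A
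  \emph{finite base change} replaces $R$ by its integral closure in a
  finite extension of $K$, which is again such a ring. The subscripts
  $\eta$ and $0$ denote the generic and central fibers, products are
  taken over $R$, and $t_a$ is translation by $a$. The pair
  $(A,\Theta_\eta)$ is defined over $K$.
\end{notation}

\begin{thm}[{Grothendieck; \cite[IX.3.6]{SGA7}, \cite[7.4]{BLR}}]
  After a finite base change, $A$ is the generic fiber of a smooth
  separated commutative group scheme $G$ of finite type whose central
  fiber $G_0$ is a semiabelian variety. This $G$ is unique: it is the
  identity component of the N\'eron model.
\end{thm}

\begin{saynum}\label{say:abelian}
  On an abelian variety of dimension $n$ we have the theorem of the
  square and the formulas $\chi(M)=(M^n)/n!$ and
  $h^i(\cO)=\binom ni$. An ample line bundle has no higher cohomology,
  and a line bundle with $h^0\ne0$ and $\chi\ne0$ is ample
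  \cite[\S\S6, 13, 16]{Mum70}.

  A commutative extension of a finite flat group scheme $\mu$ by
  $\bG_m$ splits locally in the flat topology
  \cite[VIII.3.3.1]{SGA7}. Its splittings therefore form a torsor
  under the Cartier dual of $\mu$.
\end{saynum}

\section{Construction of the limit}
\label{sec:construction}

\begin{setup}
  From now on we assume that $G$ exists over $R$.
\end{setup}

\begin{defn}
  A \emph{theta model} is a normal, flat, projective $R$-scheme $P$
  with generic fiber $A$ such that
  \begin{enumerate}
  \item the translation action of $A$ extends to an action of $G$ on
    $P$;
  \item the closure $\Theta$ of $\Theta_\eta$ is an ample Cartier
    divisor and contains no orbit of the geometric central fiber.
  \end{enumerate}
  We put $L=\cO(\Theta)$ and let $\theta$ be its canonical section.
\end{defn}

Note that $\Theta$ is flat over $R$, being a Cartier divisor without
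vertical components on a normal scheme. The definition does not
involve the origin of $A$.

\subsection{The normalization}

Let $\Gamma\simeq G^2$ be the group scheme of triples
$(a_1,a_2,a_3)\in G^3$ with sum zero, and let $\gamma$ be the generic
point of $\Gamma_0$. By the theorem of the square there is a rational
function $F$ on $A_{K(\Gamma)}$ with divisor
$\sum_it_{a_i}^*\Theta_\eta-3\Theta_\eta$. We can write
\[
  F=\sum_{j=0}^nf_js_j,\qquad f_j\in\cO_{\Gamma,\gamma},\quad
  0\ne s_j\in H^0(A,\cO(3\Theta_\eta))\subset K(A),
\]
where the reductions of the $f_j$ are linearly independent over $k$.
Indeed, the coefficients of $F$ span a finite-dimensional subspace
$V\subset K(\Gamma)$. The $R$-module $V\cap\cO_{\Gamma,\gamma}$ is
finitely generated: this can be checked after completing $R$, where it
follows from the equivalence of norms. Expand $F$ in a basis of this
module. Since $\Gamma_0$ is geometrically integral, the reductions
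remain independent over every extension of $k$.

No point of $A(\overline K)$ lies on a generic translate of
$\Theta_\eta$. So the $s_j$ generate the ample sheaf
$\cO(3\Theta_\eta)$ and define a finite morphism $A\to\bP^n_K$.

\begin{defn}
  $P$ is the normalization of $\bP^n_R$ in $A$.
\end{defn}

Since $R$ is excellent, $P$ is finite over $\bP^n_R$. It is normal and
flat, and $P_\eta=A$.

\begin{lem}\label{lem:extend}
  Let $Q$ be a normal integral flat $R$-scheme of finite type and
  $\varphi\colon Q_\eta\to A$ a dominant morphism. Let
  $D_\varphi\subset G\times Q$ be the closure of the pullback of
  $\Theta_\eta$ by $(a,q)\mapsto a+\varphi(q)$. Then $\varphi$ extends
  to a morphism $Q\to P$ if and only if $D_\varphi$ contains no fiber
  of $G\times Q\to Q$.
\end{lem}

\begin{proof}
  Regard the $s_j$ as rational functions on $Q$, and let
  $E=\min_j\dv s_j$, the minimum being taken coefficientwise. On the
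  generic fiber $E$ equals $-3\varphi^*\Theta_\eta$. Let $D_i$ be the
  pullback of $D_\varphi$ by the $i$-th projection $\Gamma\to G$. On
  the normal scheme $\Gamma\times Q$ we have
  \begin{equation}\label{eq:key}
    \dv F=D_1+D_2+D_3+\pr_Q^*E+\pr_\Gamma^*E'
  \end{equation}
  for a divisor $E'$ on $\Gamma$ not containing $\gamma$. Over $K$
  this is the definition of $F$. A vertical prime divisor is
  $\Gamma_0\times Z$ for a component $Z$ of $Q_0$. By the independence
  of the $f_j$, the order of $F$ along it is the least of the orders
  of the $s_j$ along $Z$. This proves \eqref{eq:key}.

  Only points $q\in Q_0$ matter. Let $\gamma_q$ be the generic point
  of the fiber $\Gamma_0\times q$. It does not lie on
  $\pr_\Gamma^*E'$, and it lies on $D_i$ exactly when $D_\varphi$
  contains $G_0\times q$.

  Suppose that $\varphi$ extends. Near $q$ one of the $s_j$, say $h$,
  divides the others, and $E=\dv h$. By independence
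  $F/h=\sum f_j\cdot(s_j/h)$ is a unit at $\gamma_q$. So
  \eqref{eq:key} gives $\gamma_q\notin D_1$.

  Conversely, suppose that $\gamma_q$ lies on no $D_i$. Then
  $\pr_Q^*E=\dv F$ near $\gamma_q$. By faithfully flat descent $E$ has
  a local equation $h$ at $q$. The functions $s_j/h$ are regular at
  $q$, and they do not all vanish there, since $F/h$ is a unit at
  $\gamma_q$. If this holds for all $q$ we get a morphism
  $Q\to\bP^n_R$. It lifts to $P$ because $Q$ is normal.
\end{proof}

\begin{thm}\label{thm:model}
  $P$ is a theta model, and it is the only one. For every $R$-scheme
  $S$, the map $a\mapsto t_a^*L\otimes L^{-1}$ is a homomorphism
  $G(S)\to\Pic(P_S)/\Pic(S)$.
\end{thm}

\begin{proof}
  By the lemma, the divisor $D\subset G\times P$ attached to the
  identity of $A$ contains no fiber. The divisor attached to the
  addition $(G\times P)_\eta\to A$ is the pullback of $D$ by the
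  smooth map $(a,a',p)\mapsto(a+a',p)$, so it contains no fiber
  either. Hence addition extends to $G\times P\to P$, and this is an
  action by density. The action map is smooth, so $D$ is the pullback
  of the Weil divisor $\Theta$. Thus $\Theta$ contains no orbit.

  Now take $Q=P$ in \eqref{eq:key}. Here $\cO(-E)=\cO_P(1)$, and
  $\Gamma$ is regular, so $D_1+D_2+D_3$ is Cartier. Given a geometric
  point $p$ of $P$, choose $a$ with $p\pm a\notin\Theta$. The point
  $((0,a,-a),p)$ lies on neither $D_2$ nor $D_3$, so $D_1$ is Cartier
  there. By flat descent $\Theta$ is Cartier at $p$. Formula
  \eqref{eq:key} now says that
  \[
    t_{a_1}^*L\otimes t_{a_2}^*L\otimes t_{a_3}^*L\simeq\cO_P(1)
    \qquad\text{for }a_1+a_2+a_3=0,
  \]
  up to line bundles from the base. Taking $a_i=0$ shows that
  $L^3\simeq\cO_P(1)$ is ample, and the last assertion follows.

  Let $(P',\Theta')$ be another theta model. By the lemma the identity
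  of $A$ extends to $f\colon P'\to P$, which is equivariant by
  density. Then $f^*\Theta$ contains no orbit, hence no component of
  $P'_0$, and so it equals $\Theta'$. As $\Theta'$ is ample, $f$ is
  finite and birational, and therefore an isomorphism.
\end{proof}

\subsection{Base change}

\begin{thm}\label{thm:reduced}
  After a finite base change the following hold.
  \begin{enumerate}
  \item There are $u_i\in A(K)=P(R)$ such that the maps $G\to P$,
    $a\mapsto a+u_i$, are open immersions whose images together
    contain all generic points of $P_0$.
  \item $P_0$ is geometrically reduced.
  \item $(P,\Theta)$ commutes with every further extension of discrete
    valuation rings.
  \end{enumerate}
\end{thm}

\begin{proof}
  After a finite base change $R\subset R'$, the theta model $P'$ is
  the normalization of $P_{R'}$. Indeed, the action lifts to the
  normalization since $G$ is smooth, and the pullback of $\Theta$ is
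  ample and contains no orbit. So the number of components of the
  central fiber cannot decrease. Since $(\Theta_0^g)=g!$, this number
  and all the multiplicities are at most $g!$. We may thus assume that
  the number is as large as possible. Fix a prime $\ell>g!$ invertible
  in $k$. We may also assume that the points of $G_0[\ell]$ are
  rational. By Hensel's lemma they lift to $G[\ell](R)$.

  We claim that the generic point $\xi$ of a component of $P_0$ has
  finite stabilizer. Otherwise its geometric stabilizer contains a
  nonzero semiabelian variety, hence a point of order $\ell$. So some
  $a\in G(R)$ of order $\ell$ acts on the discrete valuation ring
  $\cO_{P,\xi}$, trivially on the residue field. Let $\varpi$ be a
  uniformizer and let $a$ act on $(\varpi)/(\varpi^2)$ by the scalar
  $c$. Then $c^\ell=1$. Also $c^m=1$ for the multiplicity $m<\ell$ of
  the component, because $a$ fixes $\pi$. Hence $c=1$. Now $a$ acts
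  unipotently on each $\cO_{P,\xi}/(\varpi^j)$ and its order is
  invertible, so it acts trivially on $\cO_{P,\xi}$. This is absurd,
  as $a$ is a nonzero translation of $A$.

  By semicontinuity each component contains a closed point $p_i$ which
  has finite stabilizer and lies on no other component. Since $P$ is
  flat, $p_i$ is a specialization of a closed point of $A$. So after a
  finite base change there are sections $u_i$ of $P'$ passing over the
  $p_i$. The map $G_{R'}\to P'$, $a\mapsto a+u_i$, is birational and
  quasi-finite. By Zariski's main theorem it is an open immersion. For
  different $i$ we reach different components of $P'_0$, and by
  maximality we reach all of them. This is (1).

  Replace $R$ by $R'$. Then $P_0$ is generically smooth, and it has no
  embedded points since $P$ is normal. This gives (2). Any further
  pullback of $P$ is flat with smooth generic fiber and reduced
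  central fiber. It is therefore normal, and so a theta model.
\end{proof}

\begin{rem}
  Lemma \ref{lem:extend} also gives a map to $P$ from the N\'eron
  model $\cN$ of $A$, and both schemes contain the open sets $G+u_i$.
  So in the situation of the theorem
  $P=\Proj\bigoplus_dH^0(\cN,\cO(d\overline\Theta_\eta))$, the closure
  being taken in $\cN$.
\end{rem}

\subsection{Orbits in the central fiber}

\begin{setup}\label{setup:closed}
  We assume that the base change of Theorem \ref{thm:reduced} has been
  made. The remaining assertions concern the geometric central fiber
  or descend from it, so we may take $R$ complete and $k$
  algebraically closed. Write
  \[
    1\to T\to G_0\to B\to0,
  \]
  where $B$ is abelian and $T$ is a torus with character lattice $X$
  of rank $r$. The fiber $P_0$ is reduced, and connected by Zariski's
  theorem.

  After choosing a base point, an orbit $\Omega\subset P_0$ is a
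  semiabelian quotient $J$ of $G_0$. Its torus is a quotient of $T$,
  with lattice $X_\Omega\subset X$, and its abelian part is denoted
  $B_\Omega$. Write $L|_\Omega=\rho^*M_\Omega$. Let $\sigma_\Omega$ be
  the Newton polytope of the nonzero section $\theta|_\Omega$, and put
  $W_\Omega=W(M_\Omega,\sigma_\Omega)$.
\end{setup}

\begin{lem}\label{lem:orbit}
  $W_\Omega$ is the normalization of $\overline\Omega$, its open orbit
  is $\Omega$, and $L$ pulls back to $\cO(1)$. The sheaf $M_\Omega$ is
  ample. There are finitely many orbits, and $\dim B_\Omega=g-r$ for
  each of them.
\end{lem}

\begin{proof}
  We drop the subscripts of $M$, $\sigma$ and $W$. Let
  $s\in H^0(P_0,L^d)$ and let $\lambda$ be a one-parameter subgroup of
  $T$. The points $\lim_{t\to0}\lambda(t)q$, $q\in\Omega$, form an
  orbit, so for general $q$ the limit lies outside $\Theta$. Then
  \[
    \frac{s}{\theta^d}\big(\lambda(t)q\big)=
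    \frac{\sum_zt^{\lambda(z)}s_z(q)}
    {\big(\sum_xt^{\lambda(x)}\theta_x(q)\big)^d}
  \]
  has no pole at $t=0$. Thus $\lambda(z)\ge d\min_\sigma\lambda$
  whenever $s_z\ne0$. As $\lambda$ is arbitrary, all weights of
  $s|_\Omega$ lie in $d\sigma$, and $s|_\Omega$ comes from a section
  of $\cO_W(d)$.

  The functions $s/\theta^d$ form the coordinate ring of the affine
  scheme $P_0\setminus\Theta_0$. So we obtain a morphism to $P_0$ from
  the open set $\{\theta\ne0\}\subset W$. This set meets every orbit
  of $W$, because $\theta_x\ne0$ for each vertex $x$ of $\sigma$. By
  equivariance the morphism extends to
  $\nu\colon W\to\overline\Omega$. The composite
  $\Omega\to W\to\overline\Omega$ is the inclusion. Hence $\nu$ is
  birational and $\Omega$ is the open orbit of $W$. The divisors of
  $\theta$ as a section of $\nu^*L$ and of $\cO_W(1)$ agree on
  $\Omega$ and contain no orbit, so $\nu^*L=\cO_W(1)$.

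  In particular $\cO_W(1)$ has positive degree. By \eqref{eq:bundle}
  its Hilbert polynomial is
  \begin{equation}\label{eq:hilbert}
    \chi(M)\,d^{\dim B_\Omega}\,\#(d\sigma\cap X_\Omega),
  \end{equation}
  so $\chi(M)\ne0$. Some $M\otimes N_x$ has a section, so $M$ is
  ample. Then $\cO_W(1)$ is ample and $\nu$ is finite.

  By Theorem \ref{thm:reduced} each component of $P_0$ is the closure
  of an orbit isomorphic to $G_0$. Every orbit is therefore the image,
  under a finite map, of an orbit in one of finitely many toric
  bundles over $B$. This gives the last assertion.
\end{proof}

The next lemma carries information from the generic fiber to the
central one. The character group of the group scheme $T[d]$ is $X/dX$.

\begin{lem}\label{lem:count}
  For $d\ge1$ the sheaf $L^d|_{P_0}$ has a $T[d]$-linearization which
  induces the natural one on each $\cO_{W_\Omega}(d)$. For $d\gg0$
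  every character of $T[d]$ occurs in $H^0(P_0,L^d)$ with multiplicity
  $d^{g-r}$.
\end{lem}

\begin{proof}
  We first lift $T[d]$ to $R$. As $R$ is henselian, the quasi-finite
  flat group $G[d]$ has a finite flat subgroup $H$ with $H_0=G_0[d]$.
  The inclusion of $T[d]$ is dual to a surjection $H_0^\vee\to X/dX$.
  This extends to $H^\vee$, the target being constant. Dualizing again
  gives a diagonalizable subgroup $\mu\subset G$ with $\mu_0=T[d]$.

  By the last assertion of Theorem \ref{thm:model}, $\mu$ preserves
  the class of $L^d$. The lifts of its action to $L^d$ form a central
  extension of $\mu$ by $\bG_m$. Over $k$ this extension acts on the
  fiber of $L^d$ at a chosen $T$-fixed point, and the kernel of that
  action splits it. So the commutator $\mu\to\mu^\vee=X/dX$ vanishes
  over $k$, hence over $R$. By \ref{say:abelian} the splittings form
  an \'etale $R$-scheme, and the one over $k$ lifts. We have
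  linearized $L^d$ on $P$.

  On $W_\Omega$ this linearization differs from the natural one by a
  character $e_\Omega$ of $T[d]$. The natural one is the $d$-th power
  of a $T$-linearization, so it is trivial on the fibers at $T$-fixed
  points. Thus $T[d]$ acts by $e_\Omega$ on the fiber of $L^d$ at
  every $T$-fixed point of $\overline\Omega$. Two orbit closures which
  meet share a $T$-fixed point, and $P_0$ is connected. Hence all
  $e_\Omega$ are trivial.

  For $d\gg0$ the module $H^0(P,L^d)$ is free and commutes with base
  change, so the multiplicities can be computed over $K$. There $\mu$
  acts freely. Each eigenspace is the space of sections of a line
  bundle on $A/\mu_\eta$ whose pullback is $L^d$. By Riemann--Roch its
  dimension is $d^g/d^r$.
\end{proof}

\begin{thm}\label{thm:cells}
  \begin{enumerate}
  \item The polytopes $\sigma_\Omega+x$, $x\in X$, are distinct and
    form a periodic decomposition $\Delta$ of $\XR$. Thus the orbits
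    correspond to the cells modulo $X$.
  \item For a cell $\sigma=\sigma_\Omega+x$, let $W_\sigma$ be
    $W_\Omega$ with the weights of $\cO(1)$ shifted by $x$. If $\tau$
    is a face of $\sigma$, the corresponding orbit closure in
    $W_\sigma$ is uniquely isomorphic to $W_\tau$ over $P_0$, and the
    isomorphism preserves weights.
  \item $W_\sigma\simeq G_0\times^TV_\sigma$ and $\chi(M_\Omega)=1$.
    In particular $\Omega$ is an extension of $B$ by a torus of
    dimension $\dim\sigma$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Number the orbits by increasing dimension, and let $Y_j$ be the
  reduced union of the first $j$, which is closed. For the $j$-th
  orbit $\Omega$, let $\cJ_\Omega$ be the ideal of $Y_{j-1}$ in $Y_j$,
  and let $\cI$ be the ideal of the reduced boundary
  $W_\Omega\setminus\Omega$. The map $\cJ_\Omega\to\nu_*\cO_{W_\Omega}$
  is injective. Its cokernel is supported on $Y_{j-1}$, so it is
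  killed by a power of $\cJ_\Omega$. The radical of
  $\cJ_\Omega\cO_{W_\Omega}$ is $\cI$. Therefore
  \begin{equation}\label{eq:sandwich}
    \nu_*\cI^m\subset\cJ_\Omega\subset\nu_*\cI
    \qquad\text{for some }m.
  \end{equation}
  For $d\gg0$, Serre vanishing shows that the $T[d]$-module
  $H^0(P_0,L^d)$ has a filtration with quotients
  $H^0(\cJ_\Omega\otimes L^d)$. We compare this with Lemma
  \ref{lem:count} in two ways.

  The second inclusion in \eqref{eq:sandwich} shows that all
  characters in the quotient for $\Omega$ come from
  $d\sigma_\Omega^\circ\cap X_\Omega$. Every character occurs, so
  \begin{itemize}
  \item[(a)] for $d\gg0$ each class in $X/dX$ meets some
    $d\sigma_\Omega^\circ\cap X_\Omega$.
  \end{itemize}
  Next let $u\in\sigma_\Omega^\circ$ be rational and let $d$ be
  sufficiently divisible. Locally over $B_\Omega$, a monomial of
  degree $d$ and weight $du$ is the $m$-th power of a monomial
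  vanishing on the boundary. By the first inclusion the quotient for
  $\Omega$ contains the whole space
  $H^0(B_\Omega,M_\Omega^d\otimes N_{du})$, of dimension
  $\chi(M_\Omega)d^{g-r}$. The total multiplicity of this character is
  only $d^{g-r}$, so
  \begin{itemize}
  \item[(b)] $\chi(M_\Omega)=1$, and each class in $X_\bQ/X$ comes
    from at most one pair $(\Omega,u)$ with
    $u\in\sigma_\Omega^\circ$.
  \end{itemize}
  By (a) and (b) the sets $\sigma_\Omega^\circ+x$ partition $X_\bQ$.
  They form a locally finite family of rational polyhedral sets, so
  they partition $\XR$. Moreover (a) and (b) give
  $d\sigma_\Omega^\circ\cap X\subset X_\Omega$ for $d\gg0$. The
  polytope $\sigma_\Omega$ has full dimension in $X_{\Omega,\bR}$,
  since $\Omega$ is open in $W_\Omega$. Hence
  $X_\Omega=X\cap X_{\Omega,\bR}$.

  Let $\tau$ be a face of $\sigma_\Omega$. The normal variety
  $W(M_\Omega,\tau)$ maps finitely onto the closure of an orbit
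  $\Omega'$. This map lifts uniquely to a finite equivariant
  surjection $f\colon W(M_\Omega,\tau)\to W_{\Omega'}$, which respects
  $\cO(1)$ and $\theta$. The two $T$-linearizations of $\cO(1)$ differ
  by a character $x$. Comparing the Newton polytopes of $\theta$ gives
  $\tau=\sigma_{\Omega'}+x$, which completes (1). By
  \eqref{eq:hilbert} both varieties have Hilbert polynomial
  $d^{g-r}\#(d\tau\cap X)$. So $f$ has degree one and is an
  isomorphism, which gives (2).

  An $r$-dimensional cell belongs to an open orbit, isomorphic to
  $G_0$, so (3) holds for it. Every other cell is a face of such a
  cell, and (3) follows from (2).
\end{proof}

\section{Further properties of the central fiber}
\label{sec:further}

We keep Setup \ref{setup:closed}. Orient the cells of $\Delta$
invariantly under $X$, using one orientation of $\XR$ for all cells of
dimension $r$. With $\nu_\sigma\colon W_\sigma\to P_0$ the natural map,
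put
\[
  \cC^j=\bigoplus_{\sigma\in\Delta/X,\ \dim\sigma=r-j}
  \nu_{\sigma*}\cO_{W_\sigma}.
\]
We view a section of $\cC^j$ as an $X$-periodic family $(f_\sigma)$
and set
$(\partial f)_\tau=\sum_\sigma[\sigma:\tau]f_\sigma|_{W_\tau}$, where
$[\sigma:\tau]$ is the incidence number. By Theorem
\ref{thm:cells}(2) this is a complex. The pullback
$\cO_{P_0}\to\cC^0$ is injective since $P_0$ is reduced. Its image is
killed by $\partial$, since each cell of codimension one bounds two
cells, with opposite signs.

\begin{thm}\label{thm:positive}
  The complex $\cC^\bullet$ is a resolution of $\cO_{P_0}$. For $d>0$
  we have $h^0(P_0,L^d)=d^g$, and $L^d$ has no higher cohomology on
  $P_0$.
\end{thm}

\begin{proof}
  Let $d>0$. By \eqref{eq:bundle} the sheaves $\cC^j\otimes L^d$ have
  no higher cohomology. The complex $H^0(\cC^\bullet\otimes L^d)$
  splits according to weights, with one summand for each $z$ in a set
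  of representatives of $X/dX$. The weight $z$ occurs on $W_\sigma$
  exactly when $\sigma$ contains $u=z/d$. Restriction to the smallest
  such cell identifies all these weight spaces with one space $E_z$ of
  dimension $d^{g-r}$.

  So the summand of weight $z$ is $E_z$ tensored with the chain
  complex on the cells containing $u$. That complex computes the local
  homology $H_{r-\bullet}(\XR,\XR\setminus\{u\};k)$, which is $k$ for
  $\bullet=0$ and zero otherwise. Thus $H^0(\cC^\bullet\otimes L^d)$
  has cohomology only in degree $0$, of dimension
  $d^r\cdot d^{g-r}=d^g$.

  For $d\gg0$ we have $h^0(P_0,L^d)=d^g$ by flatness. Hence
  $0\to H^0(P_0,L^d)\to H^0(\cC^\bullet\otimes L^d)$ is exact for
  $d\gg0$, and so $0\to\cO_{P_0}\to\cC^\bullet$ is exact. The
  computation above now gives $H^\bullet(P_0,L^d)$ for every $d>0$.
\end{proof}

\begin{thm}
  $h^i(P_0,\cO)=\binom gi$ for all $i$.
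\end{thm}

\begin{proof}
  Each $W_\sigma$ is a toric bundle over a $B$-torsor, and
  translations act trivially on $H^q(B,\cO)$. So \eqref{eq:bundle}
  identifies $H^q(W_\sigma,\cO)$ with $H^q(B,\cO)$, compatibly with
  restriction to faces. The spectral sequence of the resolution
  therefore has
  \[
    E_2^{jq}=H_{r-j}(\XR/X;k)\otimes H^q(B,\cO).
  \]
  It follows that
  $h^i(P_0,\cO)\le\sum_{j+q=i}\binom rj\binom{g-r}q=\binom gi$.
  Semicontinuity gives the opposite inequality.
\end{proof}

\begin{thm}
  $P_0$ is Gorenstein and $\omega_{P_0}\simeq\cO_{P_0}$.
\end{thm}

\begin{proof}
  The varieties occurring in $\cC^j$ are Cohen--Macaulay of dimension
  $g-j$ and finite over $P_0$. So at a closed point $p$ the local
  cohomology $H^i_p(\cC^j)$ vanishes for $i+j<g$. Hence
  $H^i_p(\cO_{P_0})=0$ for $i<g$, and $P_0$ and $P$ are
  Cohen--Macaulay.

  The sheaf $\omega_{P/R}$ is then reflexive and restricts to
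  $\omega_{P_0}$. An invariant generator of $\omega_{G/R}$ gives a
  translation-invariant form on $A$. This form generates
  $\omega_{P/R}$ on each open set $G+u_i$ of Theorem
  \ref{thm:reduced}, hence in codimension one, hence everywhere.
\end{proof}

The next proof is the usual regularity argument with general twists,
in the spirit of \cite{PP}.

\begin{thm}
  $L^d$ is very ample on $P_0$ for $d\ge g+2$, and in particular for
  $d\ge2g+1$.
\end{thm}

\begin{proof}
  For $c\in G_0(k)$ put $L(n,c)=L^{n-1}\otimes t_c^*L$ and
  $\theta^{(c)}=t_c^*\theta$. By Theorem \ref{thm:model}, $L(n,c)$ is
  additive in $(n,c)$. Let $n>0$. As $G_0(k)$ is divisible, $L(n,c)$
  is a translate of $L^n$. So it has no higher cohomology, and for
  large $n$ it is very ample for every $c$.

  Fix a subscheme $Z\subset P_0$ of length two. Since $\Theta$
  contains no orbit, a general $\theta^{(c)}$ has no zero on any given
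  finite set. Taking products, we see that for general $c$ the sheaf
  $L(n,c)$ has a section without zeros on $Z$. Call $n$ \emph{bad} if
  for general $c$ the restriction of $H^0(L(n,c))$ to $Z$ has rank
  one. Large $n$ are not bad. If $H^0(L^d)\to H^0(L^d|_Z)$ is not
  surjective, then multiplication by $\theta^{(-c)}$ shows that $d-1$
  is bad. So it suffices to prove that if $n\ge g+2$ and $n-1$ is bad,
  then $n$ is bad.

  Choose $a_0,\dots,a_g$ successively and generally, so that the
  $\theta^{(a_i)}$ have no common zero and none of them has a zero on
  $Z$. Their Koszul complex, twisted by $L(n,c)$, is exact. Its terms
  are sums of sheaves $L(n-j,c')$ with $j\le g+1$, which have no
  higher cohomology. Therefore
  \[
    H^0(L(n,c))=\sum_i\theta^{(a_i)}H^0(L(n-1,c-a_i)).
  \]
  For general $c$ each summand restricts to a line on $Z$. The $i$-th
  and $j$-th lines both contain the restriction of
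  $\theta^{(a_i)}\theta^{(a_j)}s$, where $s$ is a section of
  $L(n-2,c-a_i-a_j)$ without zeros on $Z$. So the lines coincide, and
  $n$ is bad.
\end{proof}

\section{Additions}
\label{sec:additions}

\subsection{The Delaunay decomposition}
\label{sec:delaunay}

We keep Setup \ref{setup:closed} and recall the monodromy form
(\cite[II.5.1, II.6.2]{FC}; see also \cite[5.2]{BL} and
\cite[\S3]{FRSS}). The formal completion of $G$ is an extension of a
formal abelian scheme by a formal torus. Let $s\ne0$ be a section of a
line bundle on $G$ inducing the given principal polarization. The
completed bundle descends to the abelian part, and $s$ has a Fourier
expansion $\sum_{x\in X}s_x$ which reduces modulo $\pi$ to the one in
\ref{say:bundles}. The $\pi$-adic orders of the coefficients are
\[
  \operatorname{ord}s_x=\tfrac12b(x,x)+l(x)+\text{const}.
\]
Here $l$ is linear, and the monodromy form $b$ is positive definite
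and depends only on $G$ and the polarization. A finite base change
multiplies $b$ by the ramification index.

\begin{thm}
  $\Delta=\Del_b$.
\end{thm}

\begin{proof}
  Let $\Omega$ be an orbit. After a finite base change, which alters
  neither decomposition, some $u\in P(R)$ reduces to the base point of
  $\Omega$. Let $s$ be the pullback of $\theta$ by $G\to P$,
  $a\mapsto a+u$. Its reduction is nonzero and has Newton polytope
  $\sigma_\Omega$, up to a lattice translation. The weights which
  survive the reduction are those minimizing $\operatorname{ord}s_x$.
  So every cell of $\Delta$ is a cell of $\Del_b$. Both are
  decompositions of $\XR$, so they coincide.
\end{proof}

\begin{rem}
  The family constructed in \cite{AN} is normal and carries an action
  of $G$, and its divisor contains no orbit; see also
  \cite[\S5.7]{Ale}. By Theorem \ref{thm:model} it is the family
  constructed here.
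\end{rem}

\subsection{Families over a disk}

Consider a projective family of pairs over a punctured disk, and let
$R=\bC\{t\}$. After a base change $t\mapsto t^m$ the family has a
level~$3$ structure. By Borel's theorem \cite{Bor}, a holomorphic map
from the punctured disk to the fine moduli space $A_{g,3}$ extends to
a map from the disk to its Satake compactification. So our family of
polarized abelian varieties is defined over $K$.

After another base change the polarization is represented by an
effective divisor over $K$. Since it is principal, the given family of
theta divisors is the translate of this one by a holomorphic section.
Thus near $t=0$ the given family of pairs is isomorphic to one defined
over $K$. The isomorphisms between two such pairs form a finite
$K$-scheme, so an analytic isomorphism between them is defined over
$K$. The algebraic structure is therefore unique.

Now apply Theorems \ref{thm:model} and \ref{thm:reduced} over $R$. The
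pair $(P,\Theta)$ defines a projective family over a small disk, which
we glue to the given one. Its central fiber has all the properties
proved above.

\section{An example}

Let $g=1$ and let $\Theta_\eta$ be the origin. Then $G$ is the smooth
locus of a Weierstrass cubic over $R$ with smooth or nodal reduction.
The function $F=y-\alpha x-\beta$ is the equation of the line through
$-a_1,-a_2,-a_3$. Its reduction is a generic line, so $1,\alpha,\beta$
have independent reductions. Hence the $s_j$ are $y,x,1$ up to sign,
and $P$ is the Weierstrass model.

In the nodal case there are two orbits, whose polytopes are a unit
interval and a point. The resolution of Theorem \ref{thm:positive} is
$0\to\cO_{P_0}\to\nu_*\cO_{\bP^1}\to k\to0$. No base change is needed
in Theorem \ref{thm:reduced} here. The $E_8$ example of \cite{AN}
shows that one is needed in general.

\end{document}
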